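\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Anti-de Sitter spaces and the BTZ black hole as globally Lorentz-flat geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All flat Lorentz connections with covariantly constant torsion on locally de Sitter and anti-de Sitter spacetimes are found, in every dimension $n\geq3$. They form four families. This completes the classification of Lorentzian Lie groups of nonzero constant curvature, in which two cases had been left open. Such a connection exists on the whole of AdS$_n$ exactly when $n$ is odd, and never on the whole of dS$_n$. Every BTZ black hole carries one that is globally pure gauge and regular across both horizons. The point particles for which a globally pure gauge connection of this kind exists are also determined.
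\end{abstract}
\maketitle

The Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ} differs from three-dimensional anti-de Sitter space only by a global identification \cite{BHTZ}. Alvarez, Pais, Rodr\'iguez, Salgado-Rebolledo and Zanelli \cite{APRSZ} observed that its simply connected patches admit a pure gauge Lorentz connection, with torsion \cite{footnote1}
\begin{equation}\label{axial}
T^a=\tau\,\epsilon^a{}_{bc}e^be^c ,\qquad \tau=\pm1/\ell .
\end{equation}
By analogy with the parallelizable spheres, they also suggested that geometries with covariantly constant torsion should exist on AdS$_7$. Their own connection is special to three dimensions, and its holonomy around the horizon of a nonextremal black hole is a nontrivial boost.

In this note both limitations are removed. We find every Lorentz-flat connection with covariantly constant torsion on a spacetime of nonzero constant curvature, in any dimension $n\geq3$, and decide which ones extend to the complete spacetime. One of them provides the black hole with a single-valued family of parallel frames that reaches from infinity to the singularity.

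The meaning of ``covariantly constant'' needs some care. Write the torsion as $T^a=De^a=\frac12T^a{}_{bc}e^be^c$. The equation $DT^a=0$ used in \cite{APRSZ} is the Bianchi identity of a flat connection. Any orthonormal frame of any metric satisfies it once the frame is declared parallel, so it does not force (\ref{axial}); other solutions are studied in \cite{ACNRTZ}. We impose instead the tensor equations
\begin{equation}\label{flat}
R^a{}_b=0 ,\qquad DT^a{}_{bc}=0 ,
\end{equation}
of which (\ref{axial}) is one solution. In the gauge $\omega^a{}_b=0$ the components $T^a{}_{bc}$ are constants, and the vector fields dual to $e^a$ span a Lie algebra $\g$,
\begin{equation}
[X_b,X_c]=-T^a{}_{bc}X_a ,\qquad \ip{X_a}{X_b}=\eta_{ab} .
\end{equation}
Thus spacetime is locally a Lie group with a left-invariant metric. Two solutions of (\ref{flat}) are locally equivalent if and only if their algebras are isometrically isomorphic.

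The question is therefore which Lorentzian Lie groups have constant curvature. Examples go back to Nomizu \cite{Nomizu} and Barnet \cite{Barnet}, and Boucetta recently described the flat ones \cite{Bflat}. For nonzero curvature the most complete result is also his \cite{Bou}. It covers $n\leq4$, algebras with a center, algebras for which $[\g,\g]$ is Euclidean or degenerate, and semisimple algebras with a complete metric. Two cases are left open there: perfect algebras, and algebras with $n\geq5$ for which $[\g,\g]$ is a Lorentzian proper subspace. The argument below settles both, and does not rely on the cases already known.

Let the curvature be $-\varepsilon/\ell^2$, with $\varepsilon=1$ for AdS and $\varepsilon=-1$ for dS, and set $\ell=1$. We shall prove that \emph{the solutions of (\ref{flat}) are exactly those of the following four types}. Brackets that are not displayed vanish.

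(i) $\g=\R h\oplus W$ is an orthogonal sum with $\ip hh=\varepsilon$, and
\begin{equation}\label{typei}
[h,y]=y+Ay ,\qquad y\in W ,
\end{equation}
where $A\in\so(W)$ and $1+A$ is invertible.

The other three types require $\varepsilon=1$. In the next two, $\g$ is the orthogonal sum of a Euclidean space $E$ of dimension $n-3$ and $\spn(h,u,v)$. The nonzero products of the latter vectors are
\begin{equation}\label{product}
\ip hh=\ip uv=1 ,\qquad \ip uu=m .
\end{equation}
The letters $w,w'$ denote vectors of $E$.

(ii) $m=0$ and
\begin{equation}\label{typeii}
\begin{aligned}
&[h,u]=\tfrac12u ,&&[h,w]=w+Bw ,\\
&[h,v]=\tfrac32v ,&&[u,w]=\ip cw v ,
\end{aligned}
\end{equation}
where $B\in\so(E)$ and $c\in E$ is a unit vector with $Bc=0$.

(iii) $m$ is any real number and
\begin{equation}\label{typeiii}
\begin{aligned}
&[h,v]=2v ,\qquad [h,w]=w+Bw ,\\
&[u,w]=(C+S)w ,\\
&[w,w']=\ip{(S-S^T)w}{w'}v ,
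\end{aligned}
\end{equation}
where $B,C\in\so(E)$ and $S\in\gl(E)$ obey
\begin{equation}\label{riccati}
[B,C]=[B,S]=0 ,\qquad [C,S]=S^2-m .
\end{equation}

(iv) $n=3$ and $\g=\sla(2,\R)$, with $\ip XY=\frac12\tr XY$. This is the solution (\ref{axial}).

\emph{Different types are inequivalent. Within a type, the only equivalences are orthogonal changes of basis in $W$ or $E$ and, in type (iii), the scaling $(m,C,S)\to(t^2m,tC,tS)$ with $t\neq0$.} The equations (\ref{riccati}) are solved explicitly in (\ref{solpos}) and (\ref{solneg}) below. Types (i) and (iv) appear in \cite{Bou}, and type (iii) lies within the degenerate case treated there. What we add at this level is that the list, with (ii), is exhaustive in every dimension, together with the exact equivalences.

To derive the list, let $\Sigma$ be the quadric $\ip xx=-\varepsilon$ in $V=\R^{2,n-1}$ or $V=\R^{1,n}$. A simply connected Lie group of curvature $-\varepsilon$ develops into $\Sigma$, and its left translations become elements of $O(V)$. This realizes $\g$ as a subalgebra of $\so(V)$ and gives a point $x_0\in\Sigma$ such that
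\begin{equation}\label{star}
\g\to x_0^\perp ,\quad X\mapsto Xx_0 ,\quad\text{is a bijective isometry.}
\end{equation}
Conversely, any subalgebra for which this map is bijective defines a solution, by pulling back the metric of $\Sigma$ to the group. The orbit of $x_0$ is open, and moving $x_0$ along it does not change the equivalence class. We write
\begin{equation}
(a\wedge b)x=\ip bx a-\ip ax b ,
\end{equation}
so that $[X,a\wedge b]=Xa\wedge b+a\wedge Xb$ for $X\in\so(V)$.

No nonzero proper nondegenerate subspace of $V$ is invariant under $\g$. Otherwise the squared norm of the projection onto it would be an invariant function, and this function is not constant on any open subset of $\Sigma$.

Nor can $\g$ act irreducibly. The only irreducible subalgebra of $\so(1,n)$ is the whole algebra \cite{DO}. By Theorem 1 of \cite{DL}, a proper irreducible subalgebra of $\so(2,n-1)$ is conjugate to $\mathfrak u(1,k)$, $\mathfrak{su}(1,k)$ or $\mathfrak u(1)\oplus\so(1,k)$ with $n=2k+1$, or to $\so(1,2)$ with $n=4$. The algebra $\mathfrak u(1)\oplus\so(1,k)$ has no open orbit, since it preserves the nonconstant analytic function $|z\cdot z|^2$ built from the complex bilinear form on $\mathbb C^{1,k}$. The algebra $\mathfrak{su}(1,1)$ is in fact reducible on $\R^{2,2}$. All the others, and $\so(V)$ itself, have dimension different from $n$.

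Hence $\g$ preserves a degenerate subspace, and with it the radical of that subspace. The radical is a null line or, if $\varepsilon=1$, possibly a totally null plane.

Suppose first that a null line $\R p$ is invariant. The point $x_0$ does not lie in the invariant hyperplane $p^\perp$, so we can write $x_0=q-\varepsilon p/2$ with $q$ null and $\ip pq=1$. Put $W=\{p,q\}^\perp$ and $\Delta=p\wedge q$. The stabilizer of the line is $\R\Delta\oplus\so(W)\oplus(W\wedge p)$. Here $\so(W)$ annihilates $x_0$, while $(y\wedge p)x_0=y$, and $\Delta x_0$ is orthogonal to $W$ with squared norm $\varepsilon$. By (\ref{star}), $\g$ is spanned by
\begin{equation}
h=\Delta+A ,\qquad \hat y=y\wedge p+L_y \quad (y\in W),
\end{equation}
for some $A\in\so(W)$ and some linear map $L:W\to\so(W)$. Their commutators are
\begin{equation}\label{comm1}
\begin{aligned}
{}[h,\hat y]&=(y+Ay)\wedge p+[A,L_y] ,\\
[\hat y,\hat y']&=(L_yy'-L_{y'}y)\wedge p+[L_y,L_{y'}] .
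\end{aligned}
\end{equation}
If $L=0$ and $1+A$ is invertible, they close and give type (i). In general, the first one lies in $\g$ if and only if
\begin{equation}\label{eigen}
[A,L_y]-L_{Ay}=L_y .
\end{equation}
This says that a nonzero tensor $L\in W^*\otimes\so(W)$ is an eigenvector of $A$ with eigenvalue $1$.

Thus, outside type (i), $A$ has an eigenvalue with nonzero real part. Then $W$ is Lorentzian, $\varepsilon=1$, and $A$ is a boost combined with a rotation,
\begin{equation}
A=aK+B ,\qquad K=p'\wedge q' ,\qquad a>0 .
\end{equation}
Here $p',q'\in W$ are null, $\ip{p'}{q'}=1$, and $B$ is skew on their Euclidean complement $E\subset W$. On tensors, $K$ and $B$ are commuting semisimple operators with real and imaginary spectrum, respectively. So (\ref{eigen}) means that $L$ is $B$-invariant and has boost weight $1/a$. The weights in $W^*$ and in $\so(W)$ are $0$ and $\pm1$, which leaves $a=\frac12$ or $a=1$. The case $L=0$ with $1+A$ singular also has $a=1$.

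For $a=\frac12$, the general tensor of weight two is $L_y=\ip{p'}y\,p'\wedge c$ with $c\in E$, and $B$-invariance reads $Bc=0$. These $L_y$ commute, and they vanish when $y$ is orthogonal to $p'$, as $L_yy'$ always is. Hence the second commutator in (\ref{comm1}) closes too. Rescale $p',q'$ so that $|c|=1$. With $u=\hat q'$ and $v=\hat p'$ we obtain type (ii).

For $a=1$, the general tensor of weight one is
\begin{equation}
L_y=\ip{p'}y(\lambda K+C)+p'\wedge Sy_E ,
\end{equation}
with $\lambda\in\R$, $C\in\so(E)$, $S\in\gl(E)$, and $y_E$ the component of $y$ in $E$. Now $\g$ preserves the totally null plane $P=\spn(p,p')$.

To describe this situation, consider any splitting $V=P\oplus E\oplus P'$, with $P,P'$ dual null planes and $E$ orthogonal to both. Let $\gl(P)$ act dually on $P'$ and trivially on $E$, and let $H$ be the identity of $\gl(P)$. The stabilizer of $P$ is the sum of
\begin{equation}
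\f_0=\gl(P)\oplus\so(E) ,\quad \f_1=E\wedge P ,\quad \f_2=\Lambda^2P ,
\end{equation}
and $\ad H=j$ on $\f_j$. In the case $a=1$, take $P'=\spn(q,q')$. Then $H=\Delta+K$ and $q'\wedge p+\lambda K\in\gl(P)$. After subtracting a multiple of $h$ from $\hat q'$ and redefining $C$, we have
\begin{equation}\label{shape}
\begin{gathered}
\g=\spn(H+B,\,U+C)\oplus\g_1\oplus\Lambda^2P ,\\
U\in\sla(P) ,\qquad \g_1\subset\f_1 ,\qquad x_0\in P\oplus P' ,
\end{gathered}
\end{equation}
with $B,C\in\so(E)$.

Suppose next that $\g$ preserves a null plane $P$ but no null line. We claim that $\g$ is of type (iv) or again has the form (\ref{shape}). Let $\pi:\g\to\gl(P)$ be the restriction. Since $P^\perp$ is positive semidefinite, $x_0\notin P^\perp$. In particular $x_0\notin P$, so $\g x_0=x_0^\perp$ maps onto $V/P^\perp\cong P^*$, and $\dim\pi(\g)\geq2$. If $\pi(\g)$ is not solvable, it contains $\sla(P)$. If it is solvable, Lie's theorem gives two conjugate invariant complex lines, and $\pi(\g)=\spn(H,U)$ with $U^2=-1$ on $P$.

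In the first alternative, a Levi subalgebra of $\g$ has an ideal that $\pi$ maps isomorphically onto $\sla(P)$. By Malcev's conjugacy theorem we can choose $P'$ so that this ideal lies in $\f_0$. It is then $\sla(P)$ itself, because $\sla(2,\R)$ has no nonzero homomorphism into $\so(E)$. Under $\sla(P)$, the space $\f_1$ is a sum of doublets and $\f_0\oplus\f_2$ contains no doublet. Therefore $\g$ is the sum of a subspace of $\f_0\oplus\f_2$ and $E_1\wedge P$, for some subspace $E_1\subset E$.

If $E_1\neq0$, commutators in $E_1\wedge P$ generate $\Lambda^2P$. The four-dimensional space $\sla(P)\oplus\Lambda^2P\subset\g$ would then send $x_0$ into the three-dimensional space $(P\oplus P')\cap x_0^\perp$, contradicting (\ref{star}). So $E_1=0$, the nondegenerate subspace $E$ is invariant, and $E=0$. Thus $n=3$ and $\g=\sla(P)$. Each $X\in\sla(P)$ squares on $V$ to the scalar $\frac12\tr_PX^2$, whence $\ip{Xx}{Xx}=\frac12\tr_PX^2$ at every $x\in\Sigma$. This is type (iv), and all its orbits are open.

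In the second alternative, choose $h\in\g$ with $\pi(h)=H$. It acts as $1$ on $P$, as a skew operator on $P^\perp/P$, and as $-1$ on $V/P^\perp$. Taking for $P'$ its eigenspace of eigenvalue $-1$, we get $h=H+B$. The eigenvalues of $\ad h$ on $\f_j$ have real part $j$, so $\g=\g_0\oplus\g_1\oplus\g_2$ with $\g_j\subset\f_j$.

The kernel of $\pi$ has dimension $n-2$, and so it sends $x_0$ onto the $(n-2)$-dimensional space $P^\perp\cap x_0^\perp$. This space projects onto $E$, because $P\not\subset x_0^\perp$. The group generated by $\ker\pi$ fixes the $P'$-component of $x_0$ and moves its $E$-component by Euclidean motions, with an open orbit. An open orbit of a group of isometries of $E$ is also closed, so it is all of $E$. We may therefore assume that $x_0\in P\oplus P'$. Now $\g\cap\so(E)$ annihilates $x_0$ and must vanish, so $\g_0=\spn(H+B,U+C)$ for some $C\in\so(E)$. Also $\g_1x_0\subset E$ gives $\dim\g_1\leq n-3$, which forces $\g_2=\Lambda^2P$. This proves the claim.

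It remains to show that (\ref{shape}) is type (iii). We choose a new basis adapted to $U$, where $U^2=m$ on $P$. Let $q$ be the $P'$-component of $x_0$, and let $p'\in P$ be a nonzero vector orthogonal to $q$. The vectors $Hq=-q$ and $Uq$ must span $P'$, so $\ip{Up'}q\neq0$. Scale $p'$ so that $p=-Up'$ satisfies $\ip pq=1$. Then $Up=-mp'$, and if $q,q'$ is the basis of $P'$ dual to $p,p'$,
\begin{equation}
U=q'\wedge p+m\,q\wedge p' .
\end{equation}
The flow of $v=p'\wedge p\in\g$ shifts $x_0$ along $p'$, so we may take $x_0=q-p/2$. By (\ref{star}), $\g_1x_0=E$, and $\g_1$ consists of the elements
\begin{equation}
\hat w=w\wedge p-Sw\wedge p'
\end{equation}
for some $S\in\gl(E)$. The generators $h=H+B$, $u=U+C$, $v$ and $\hat w$ send $x_0$ to $-q-p/2$, $q'+mp'/2$, $p'$ and $w$, which gives (\ref{product}). Their commutators are $[h,v]=2v$, $[u,v]=[v,\hat w]=0$, and
\begin{equation}
\begin{aligned}
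{}[h,u]&=[B,C] ,\\
[h,\hat w]&=(1+B)w\wedge p-(1+B)Sw\wedge p' ,\\
[u,\hat w]&=(C+S)w\wedge p-(CS+m)w\wedge p' ,\\
[\hat w,\hat w']&=\ip{(S-S^T)w}{w'}v .
\end{aligned}
\end{equation}
They close exactly when (\ref{riccati}) holds, and then they reproduce (\ref{typeiii}). Thus every solution is on the list, and every entry of the list is a solution.

The equation $[C,S]=S^2-m$ expresses the invariance of $\g_1$ under $\ad U+\ad C$. For $m\geq0$, the operator $\ad U$ on $\f_1$ is nilpotent or real diagonalizable, while $\ad C$ commutes with it and is semisimple with imaginary spectrum. By the real Jordan decomposition, each is a polynomial in their sum and preserves $\g_1$ separately. The solutions are therefore
\begin{equation}\label{solpos}
S^2=m ,\qquad [C,S]=0 \qquad (m\geq0).
\end{equation}

For $m<0$, scale to $m=-1$ and let $\Phi$ be the minimal polynomial of $S$. Since $[C,S]$ commutes with $S$, we have $0=[C,\Phi(S)]=\Phi'(S)(S^2+1)$. So $\Phi(s)$ divides $\Phi'(s)(s^2+1)$, and its only possible roots are $\pm i$. The semisimple part $I$ of $S$ then satisfies $I^2=-1$, and \emph{$n$ must be odd}. Both $I$ and $[C,I]$ are polynomials in $S$, so $0=[C,I^2]=2I[C,I]$. In terms of $Z=(S-I)(S+I)^{-1}$, the equation becomes linear:
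\begin{equation}\label{solneg}
\begin{gathered}
S=I(1+Z)(1-Z)^{-1} ,\qquad I^2=-1 ,\\
[I,C]=[I,Z]=0 ,\qquad [C,Z]=2IZ .
\end{gathered}
\end{equation}
Conversely, the conditions on $I$ and $Z$ give $(\ad C)^2Z^k=-4k^2Z^k$ for all $k$, so $Z$ is nilpotent. Then $S$ is well defined, and both $[C,S]$ and $S^2+1$ equal $-4Z(1-Z)^{-2}$. Hence (\ref{solneg}) is the general solution, with $B$ any skew operator commuting with $C$, $I$ and $Z$. The complex structure $I$ need not be orthogonal.

As for the equivalences, the four types are distinguished by $[\g,\g]$. It is abelian of dimension $n-1$ in (i), nonabelian of dimension $n-1$ in (ii), of dimension $n-2$ in (iii), and equal to $\g$ in (iv). In the first three types
\begin{equation}\label{trace}
\tr\ad h=n-1 .
\end{equation}
In (i) and (ii), $h$ is therefore the unit normal to $[\g,\g]$ with positive trace, and this determines $A$. In (ii), the real parts of the eigenvalues of $\ad h$ single out $\R u$, $E$ and $\R v$. The condition $|c|=1$ fixes $(u,v)$ up to a common sign, which does not affect $c$.

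In (iii), $\R v$ is the radical of $[\g,\g]=E\oplus\R v$, and the unit normals to $[\g,\g]$ with positive trace are $h_t=h+tv$. The vectors that commute with $h_t$ and are orthogonal to it are the multiples of $u-th_t$, and these commute with $v$ only if $t=0$. This singles out $h$ and $\R u$, and then $E$ and $B$ through $\ad h$. Once the scale of $u$ is chosen, $\ad u$ gives $C+S$ and the bracket on $E$ gives $S-S^T$, so $S$ and $C$ are determined. Changing the scale of $u$ produces the stated scaling. This completes the classification.

In other words, the two cases left open in \cite{Bou} have short answers. The only perfect algebra, indeed the only nonsolvable one, is $\sla(2,\R)$, with no assumption of completeness. The solvable algebras with Lorentzian $[\g,\g]$ are those of type (i) with $\varepsilon=1$ and those of type (ii). Moreover, (\ref{trace}) shows that (\ref{axial}) is the only solution in any dimension whose torsion has vanishing trace. For totally antisymmetric torsion this uniqueness also follows from the work of Cahen and Parker \cite{CP}.

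We can now decide which solutions are global. By the whole of AdS$_n$ or dS$_n$ we mean the universal cover of $\Sigma$. If a solution is defined there, the local Killing fields that commute with its parallel frames form the same subalgebra $\g\subset\so(V)$ near every point, and they span every tangent space. So $\g$ preserves no null line $\R p$, for it would be tangent to the nonempty hypersurface $\Sigma\cap p^\perp$. This excludes types (i) and (ii). It also excludes type (iii) with $m\geq0$, where $U$ has a real eigenvector in $P$. For the same reason these group metrics are incomplete, since a complete one would cover $\Sigma$.

Type (iv) is transitive on $\Sigma$, because all its orbits are open. So is type (iii) with $m<0$. Indeed, any $x\in\Sigma$ has a nonzero $P'$-component. The flows of $h$ and $u$ act on $P'$ as multiplication by the nonzero complex numbers and bring this component to $q$. The flow of some $\hat w$ then removes the $E$-component, and that of $v$ removes the $p'$-component, leaving $x_0$. In both cases the simply connected group covers $\Sigma$ and is isometric to the whole of AdS$_n$. (The full stabilizer of a null plane was known to be transitive \cite{DKV}.) We conclude that \emph{the global solutions are exactly type (iv) and type (iii) with $m<0$. They exist on AdS$_n$ if and only if $n$ is odd, and never on dS$_n$.}

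For odd $n$, the simplest global solution has $m=-1$, $B=0$ and $S=-C=I$, with $I$ orthogonal. This algebra has a timelike center and is among those found in \cite{Bou}. The geometries anticipated on AdS$_7$ in \cite{APRSZ} thus exist, although their torsion always has a trace. Seven is also the lowest dimension in which $Z$ can be nonzero. An example is
\begin{equation}
E=\mathbb C^2 ,\quad I=i ,\quad
C=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
Z=\begin{pmatrix}0&\zeta\\0&0\end{pmatrix},
\end{equation}
with $\zeta\in\mathbb C$.

Let us return to the black hole. Its metric is $ds^2=-f^2dt^2+f^{-2}dr^2+r^2(Ndt+d\phi)^2$, with $f^2=r^2-M+J^2/4r^2$, $N=-J/2r^2$ and $\phi\sim\phi+2\pi$. A reflection of $\phi$ allows us to take $J\geq0$. With $x^\pm=\phi\pm t$, $\rho=2r^2-M$ and $F=\rho^2-M^2+J^2=4r^2f^2$, the metric reads
\begin{equation}\label{btz}
\begin{split}
4ds^2={}&(M-J)(dx^+)^2+(M+J)(dx^-)^2\\
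&+2\rho\,dx^+dx^-+d\rho^2/F .
\end{split}
\end{equation}
For $M+J\geq0$, put $\mu=\sqrt{M+J}$ and $m=M-J$, so that $F=\rho^2-m\mu^2$, and define
\begin{equation}\label{frame}
\begin{aligned}
2e^h&=\mu\,dx^--\rho\,d\rho/F ,\\
2e^u&=dx^++\mu\,d\rho/F ,\\
2e^v&=\rho\,dx^--m\mu\,d\rho/F .
\end{aligned}
\end{equation}
Expanding the products, the cross terms with $d\rho$ cancel, and one finds
\begin{equation}\label{structure}
\begin{gathered}
ds^2=(e^h)^2+2e^ue^v+m(e^u)^2 ,\\
de^h=de^u=0 ,\qquad de^v=-2e^he^v .
\end{gathered}
\end{equation}
Constant linear combinations of these forms give an orthonormal frame. Setting $\omega^a{}_b=0$ in that frame yields a solution of (\ref{flat}) of type (iii), with $E=0$. The frame does not depend on $\phi$, so the holonomy is trivial.

The poles in (\ref{frame}) come only from the coordinates. If $\mu=0$, then $F>0$ for all $r>0$. If $\mu>0$, introduce coordinates of ingoing Eddington-Finkelstein type by $d\psi=2e^h$ and $d\alpha=2e^u$. Then
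\begin{equation}
e^h=\frac{d\psi}2 ,\qquad e^u=\frac{d\alpha}2 ,\qquad e^v=\frac{d\rho+\rho\,d\psi}{2\mu} ,
\end{equation}
with $(\alpha,\psi)\sim(\alpha+2\pi,\psi+2\pi\mu)$. This frame is single-valued and nondegenerate for every $\rho$. Therefore \emph{every BTZ black hole, extremal or not, has a globally pure gauge Lorentz connection with covariantly constant torsion on its entire ingoing extension $0<r<\infty$}. The role of solvable groups in the BTZ geometry has been noted before \cite{Det,CD}. Frames adapted to the same fibration of AdS$_3$ were used in \cite{ACNRTZ}, where they require a complex Lorentz transformation between the horizons.

There remain the point particles, for which $M\pm J=-\nu_\pm^2$ with $\nu_\pm>0$. Let $j,\sigma\in\sla(2,\R)$ anticommute, with $\sigma^2=-j^2=1$, and put $\rho=\nu_+\nu_-\cosh2\lambda$. The metric (\ref{btz}) is then $\frac12\tr(Y^{-1}dY)^2$, where
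\begin{equation}
Y=e^{\nu_-x^+j/2}\,e^{\lambda\sigma}\,e^{-\nu_+x^-j/2} .
\end{equation}
The identification acts as $Y\to e^{\pi\nu_-j}Ye^{-\pi\nu_+j}$. It rotates the two factors of $\so(2,2)=\sla(2,\R)\oplus\sla(2,\R)$ by the angles $2\pi\nu_\mp$. If $\nu_+$ or $\nu_-$ is an integer, then $Y^{-1}dY$ or $dY\,Y^{-1}$ is a single-valued frame with constant torsion.

Suppose that neither is an integer. Any solution of (\ref{flat}) on this spacetime gives, on the universal cover, a subalgebra $\g\subset\so(2,2)$ that is invariant under the identification. If $\g$ is of type (i)--(iii), it is solvable and nonabelian. Then $[\g,\g]$ has a nonzero projection to one of the factors. This projection is the derived algebra of a solvable subalgebra of $\sla(2,\R)$, hence a null line, and it must be invariant. But a nontrivial rotation preserves no null line. So $\g$ is of type (iv), that is, one of the two factors. The only solutions are then the two connections (\ref{axial}), and their holonomies are the nontrivial rotations by $2\pi\nu_\pm$. Altogether, \emph{the BTZ metric admits a single-valued frame with constant torsion if and only if $M+|J|\geq0$, or one of $M\pm J$ equals $-k^2$ for an integer $k$.}

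The global construction extends to black holes in higher dimensions. In the Poincar\'e patch $ds^2=(dz^2+dy\cdot dy)/z^2$, the frame $(dz/z,\,z^{-1-A}dy)$ realizes the brackets (\ref{typei}) for any $A\in\so(W)$. It is invariant under $(z,y)\to(sz,s^{1+A}y)$ for $s>0$, and descends to the quotient by any such transformation with $s\neq1$. The nonrotating constant curvature black holes \cite{ABHP,Ban} are obtained, with $A=0$, from a component of the region where $\Delta$ is spacelike. Since $\ip{\Delta x}{\Delta x}=-2\ip px\ip qx$, that component lies inside one Poincar\'e patch. These black holes are therefore globally Lorentz-flat with constant torsion in every dimension, including the even dimensions in which anti-de Sitter space itself is not.

\begin{thebibliography}{99}
\bibitem{footnote1} Products of one-forms are symmetric in line elements and exterior everywhere else. The symbol $\wedge$ is reserved for elements of $\so(V)$.
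\end{thebibliography}

\end{document}
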